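\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AI}{A_\infty}
\newcommand{\LI}{L_\infty}
\newcommand{\HH}[1]{\widehat{#1}}
\newcommand{\OL}[1]{\overline{#1}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
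\DeclareMathOperator{\im}{im}

\begin{document}
\title[Vanishing in obstructed Lagrangian Floer theory]{Vanishing and non-vanishing in obstructed Lagrangian Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho showed that the Chevalley-Eilenberg Floer homologies of a Lagrangian submanifold vanish if its primary obstruction is non-trivial, and that its cyclic Floer homology is non-zero if it bounds no disc of positive Maslov index. We find the optimal form of both results.

The extended cyclic Chevalley-Eilenberg homology vanishes if and only if the Lagrangian has no bounding cochain over the complex Novikov ring. The Chevalley-Eilenberg Floer homology vanishes if and only if every such bounding cochain has zero Floer cohomology. Cyclic Floer homology, on the other hand, is infinite dimensional for every Lagrangian.

We also show that the cyclic Chevalley-Eilenberg cohomology of a displaceable Lagrangian is the reduced de Rham cohomology of its space of bounding cochains. These results answer both parts of a question of Cho.
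\end{abstract}
\maketitle

\section{Introduction}
Fukaya, Oh, Ohta and Ono \cite{FOOO} associate a filtered $\AI$-algebra to each relatively spin Lagrangian submanifold $L$. To extract a Floer cohomology $HF(L,b)$ from it, one needs a bounding cochain, that is, a solution $b$ of the Maurer-Cartan equation. If there is none, $L$ is called obstructed.

Cho \cite{Cho} studied invariants which need no bounding cochain. Besides Hochschild homology, they are the cyclic Floer homology $HC(L)$ and three homologies of the underlying $\LI$-algebra. These three are the Chevalley-Eilenberg Floer homology $H^{CE}(L,L)$, the cyclic Chevalley-Eilenberg homology $HC^{CE}(L)$, and the extension $HC^{CE}_+(L)$ of the latter by words of length zero. The dual of the extended theory is an algebraic counterpart of the cluster homology of Cornea and Lalonde \cite{CL}.

Theorem 1.1 of \cite{Cho} says that the Chevalley-Eilenberg Floer theory and the extended theory vanish when the primary obstruction of $L$ is non-trivial. This is the case in which the Maurer-Cartan equation already fails at the lowest energy of a holomorphic disc. We treat obstructions of every order, and prove the converse.

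Throughout, $L$ is a connected, compact, relatively spin Lagrangian submanifold of a symplectic manifold which is closed or convex at infinity. We work over the Novikov field $\Lambda$ with \emph{complex} coefficients. A bounding cochain is an element $b\in H^{odd}(L;\Lambda_+)$ with $\sum_k m_k(b,\dots,b)=0$.

\begin{theorem}\label{thm:A}
\begin{enumerate}
\item $HC^{CE}_+(L)=0$ if and only if $L$ has no bounding cochain.
\item $H^{CE}(L,L)=0$ if and only if $HF(L,b)=0$ for every bounding cochain $b$.
\end{enumerate}
The same criteria hold for the dual cohomologies. In particular, both theories vanish for every obstructed $L$.
\end{theorem}

A non-trivial primary obstruction excludes complex bounding cochains as well as real ones, so this contains Cho's theorem. Part (2) says that $H^{CE}(L,L)$ is non-zero exactly when some ordinary Floer cohomology of $L$ is defined and non-zero. Part (1) is a statement about any gapped $\LI$-algebra of finite rank, and in that generality it is false for real bounding cochains (Example \ref{ex:alg}).

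As in \cite{CL} and \cite{Cho}, vanishing is proved by making the unit of a differential graded algebra exact. For polynomial commutative algebras, the link between this and the absence of augmentations appears in the work of Avdek \cite{Av}. See Dimitroglou Rizell \cite{DR} for the non-commutative case. Here the algebra consists of bounded power series on an open polydisc, and the gapped condition puts the Maurer-Cartan equation in a subring for which a Nullstellensatz holds. Rings of this kind were studied by Lipshitz and Robinson \cite{LR}. The analytic geometry of the Maurer-Cartan equation has been used for other purposes by Fukaya \cite{Fu} and Yuan \cite{Yu}.

In the opposite direction, Theorem 1.2 of \cite{Cho} gives one non-zero class in $HC(L)$, provided that $L$ bounds no holomorphic disc of positive Maslov index. We show that no hypothesis is needed.

\begin{theorem}\label{thm:B}
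For every $L$, the cyclic Floer homology $HC(L)$ is infinite dimensional over $\Lambda$.
\end{theorem}

The classes are infinite sums in the energy completion used in \cite{Cho}, and they are detected by Chern-Simons cochains in the sense of Quillen \cite{Qu}. The argument is modelled on the nil-invariance of periodic cyclic homology \cite{Go}. We remark that Giterman and Solomon \cite{GS} have recently developed the cyclic homology of curved Banach $\AI$-algebras. Their cyclic Chern-Simons forms are chains attached to a topologically nilpotent element, whereas we use cochains attached to the unit.

Cho asked whether $HC(L)$ and $HC^{CE}(L)$ vanish when $L$ is displaceable by a Hamiltonian isotopy, with a view to the Maslov class conjecture. That conjecture has since been disproved by Ekholm, Eliashberg, Murphy and Smith \cite{EEMS} (see \cite{Li} for recent positive results). Their Lagrangian $S^1\times S^2\subset\CC^3$ of Maslov class zero, together with Cho's theorem, gives a negative answer to the first part of the question. By Theorem \ref{thm:B}, the answer is negative for \emph{every} displaceable Lagrangian. The answer to the second part depends on the space $Z$ of bounding cochains, through its de Rham cohomology $H_{dR}(Z)$ with bounded coefficients, defined in section 5.

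\begin{theorem}\label{thm:C}
Suppose that $HF(L,b)=0$ for every bounding cochain $b$, as is the case when $L$ is displaceable. Then $Z$ is smooth, and the extended cyclic Chevalley-Eilenberg cohomology of $L$ is isomorphic to $H_{dR}(Z)$ as an algebra.

For arbitrary $L$, we have $HC^{CE}(L)=0$ if and only if all $HF(L,b)$ vanish and $H_{dR}(Z)$ is one dimensional. If $L$ is obstructed, then $HC^{CE}(L)\cong\Lambda$.
\end{theorem}

Both answers occur for one torus in $\CC^2$, depending on its spin structure (Example \ref{ex:torus}). We do not obtain a vanishing criterion for Hochschild homology.

The paper is arranged as follows. In section 2, we define the complexes and their duals. In section 3, we prove what we need about gapped power series. In sections 4, 5 and 6, we prove algebraic versions of Theorems \ref{thm:A}, \ref{thm:C} and \ref{thm:B}, respectively. In section 7, we apply them to Lagrangian submanifolds.

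\section{Algebraic setup}
We fix notation for the complexes of \cite{Cho}. All signs follow the Koszul rule.

\subsection{Novikov coefficients}
Let
$$\Lambda=\Big\{\sum_i a_iT^{\lambda_i}\ \Big|\ a_i\in\CC,\ \lambda_i\in\RR,\ \lambda_i\to\infty\Big\}.$$
The valuation $v$ is the least exponent which occurs, and $\Lambda_0$, $\Lambda_+$ are defined by $v\ge0$, $v>0$. The field $\Lambda$ is algebraically closed \cite[Appendix A]{FOOO2}.

Our complexes are $\ZZ/2$-graded, which is one of the two options in \cite[\S2.3]{Cho}. If one keeps the invertible variable $e$ of degree two, each graded piece of the resulting chain complex is a copy of the even or odd part of ours. Passing from real to complex coefficients does not change the dimension of homology.

For a complex vector space $U$, let $\HH U$ be the space of sums $\sum u_iT^{\lambda_i}$ with $u_i\in U$ and $\lambda_i\to\infty$. Its continuous dual $\HH U^*$ consists of the functionals $\phi$ whose values on a basis of $U$ have valuation bounded below. We write $v(\phi)$ for the infimum of these valuations.

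Fix a submonoid $G\subset\RR_{\ge0}$ which meets each bounded set in a finite set, and fix $\lambda_0>0$ with $G\cap(0,\lambda_0)=\emptyset$. A multilinear map is \emph{gapped} if it has the form $\sum_{\lambda\in G}T^\lambda\phi_\lambda$ with each $\phi_\lambda$ defined over $\CC$.

\subsection{Filtered $\AI$ and $\LI$-algebras}
Let $V$ be a finite dimensional $\ZZ/2$-graded complex vector space. It stands for the shifted space $\OL C[1]$ of \cite{Cho}, and $|w|$ denotes parity in $V$.

A filtered $\AI$-algebra on $V$ consists of odd gapped maps $m_k:\HH V^{\otimes k}\to\HH V$ for $k\ge0$, with $v(m_0)>0$, such that the induced coderivation $\HH d$ of $\HH B=(\bigoplus_{k\ge0}V^{\otimes k})^\wedge$ satisfies $\HH d^2=0$. We write $\OL m_k$ for the coefficient of $T^0$ in $m_k$. A unit is an odd element $\one\in V$ such that $m_k(\dots,\one,\dots)=0$ for $k\ne2$, and
\begin{equation}\label{unit}
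m_2(\one,w)=w,\qquad m_2(w,\one)=-(-1)^{|w|}w.
\end{equation}
The \emph{cyclic homology} $HC(V)$ is the homology of the subcomplex $\HH B^{cyc}_{\ge1}\subset\HH B$ of rotation invariant tensors of positive length.

A filtered $\LI$-algebra is defined in the same way, with graded symmetric maps $l_k$ and with the completed graded symmetric coalgebra $\HH E=(\bigoplus_{k\geq 0}S^kV)^\wedge$ in place of $\HH B$. An $\AI$-algebra gives one by $l_k(w_1,\dots,w_k)=\sum_\sigma\pm m_k(w_{\sigma(1)},\dots,w_{\sigma(k)})$. The homologies of $\HH E$ and of its subcomplex $\HH E_{\ge1}$ are $HC^{CE}_+(V)$ and $HC^{CE}(V)$.

For $b\in V^{ev}\otimes\Lambda_+$, put $e^b=\sum b^k/k!\in\HH E$. We call $b$ a \emph{bounding cochain} if $\sum l_k(b,\dots,b)/k!=0$. In this case
\begin{equation}\label{twist}
\HH d(e^b)=0,\qquad \HH d(we^b)=l_1^b(w)e^b,\qquad\text{where }\ l_1^b(w)=\sum_k\frac{l_{k+1}(w,b,\dots,b)}{k!}.
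\end{equation}

A \emph{module} is a finite dimensional graded space $M$ with an odd gapped map $\eta:M\otimes\HH E\to\HH M$ such that
$$d^{CE}(w\otimes y)=\sum\eta(w\otimes y')\otimes y''+(-1)^{|w|}w\otimes\HH dy$$
is a differential on $M\otimes\HH E$. Here $\sum y'\otimes y''$ is the coproduct of $y$. Its homology is $H^{CE}(V,M)$. For a bounding cochain $b$, the map $\eta^b(w)=\eta(w\otimes e^b)$ is a differential on $\HH M$, and $d^{CE}(w\otimes e^b)=\eta^b(w)\otimes e^b$. The trivial module, $M=\CC$ with $\eta=0$, gives $HC^{CE}_+(V)$. The adjoint module is $M=V$ with $\eta(w\otimes w_1\cdots w_k)=l_{k+1}(w,w_1,\dots,w_k)$, and it has $\eta^b=l_1^b$.

\subsection{Dualization}
The cohomologies are defined by the continuous duals of these complexes. The following lemma lets us pass freely between the two sides.

\begin{lemma}\label{dual}
Let $U$ have at most countable dimension, and let $\partial$ be a continuous $\Lambda$-linear differential on $X=\HH U$. Then $X$ is acyclic if and only if $X^*$ is acyclic.
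\end{lemma}
\begin{proof}
With the norm $e^{-v}$, $X$ is a Banach space with a dense subspace of at most countable dimension. So its closed subspaces have closed complements, and the open mapping theorem holds \cite[\S\S8, 10]{Sch}. Write $X=K\oplus Y$ with $K=\ker\partial$, and let $j:Y\to K$ be the restriction of $\partial$. Then $X$ is acyclic if and only if $j$ is bijective, and $X^*$ is acyclic if and only if $j^*$ is bijective.

If $j$ is bijective, its inverse is continuous, so $j^*$ is bijective. Conversely, let $j^*$ be bijective, with inverse of norm $c$. For $y\in Y$, there is a coordinate functional $\phi$ of norm one with $|\phi(y)|=\|y\|$. Writing $\phi|_Y=\psi\circ j$ with $\|\psi\|\le c$, we get $\|y\|\le c\|jy\|$. Hence $jY$ is closed. A non-zero complement of $jY$ in $K$ would give a non-zero element of $\ker j^*$, so $jY=K$.
\end{proof}

Let $x_1,\dots,x_n$ be coordinates on $V^{ev}$ and $\xi_1,\dots,\xi_r$ coordinates on $V^{odd}$. We denote them collectively by $z_a$, with left derivatives $\partial_a$. The ring of bounded power series and its subring of gapped power series are
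$$\CB=\Lambda_0[[x_1,\dots,x_n]]\otimes_{\Lambda_0}\Lambda,\qquad\CR=\Big\{\sum_iT^{\lambda_i}g_i\ \Big|\ g_i\in\CC[[x_1,\dots,x_n]],\ \lambda_i\to\infty\Big\}.$$
Both are complete for $v$, are stable under $\partial/\partial x_i$, and can be evaluated at any $b\in\Lambda_+^n$. As in \cite[\S10.1]{Cho}, the dual of $\HH E$ is the graded commutative algebra
$$\CO=\CB\otimes\textstyle\bigwedge[\xi_1,\dots,\xi_r],$$
and its differential is an odd vector field $Q=\sum_aQ^a\partial_a$. The Taylor coefficients of the $Q^a$ are the structure constants of the $l_k$, up to signs and factorials. Since the $l_k$ are gapped, each $Q^a$ lies in the subalgebra $\CO_\CR=\CR\otimes\bigwedge[\xi_1,\dots,\xi_r]$. Put
$$f_j=(Q\xi_j)|_{\xi=0}\in\CR,\qquad I=(f_1,\dots,f_r)\subset\CR.$$
The equations $f_j=0$ are the components of the Maurer-Cartan equation. So the set $Z$ of bounding cochains is the zero set of $I$ in $\Lambda_+^n$.

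For a module $M$, the dual complex is $\CO\otimes M^*$ with differential $D=Q+\Theta$, where $\Theta\in\CO_\CR\otimes\End(M^*)$ is odd. For $b\in Z$, the value of $\Theta$ at $(x,\xi)=(b,0)$ is the differential dual to $\eta^b$.

\section{Gapped power series}
The results of this section are of a known type (compare \cite{LR}), and we include short proofs. The \emph{leading coefficient} of $0\ne g\in\CR$ is the coefficient $g_0\in\CC[[x]]$ of $T^{v(g)}$. If $n\ge1$, a $\CC$-linear change of variables makes $g_0(0,\dots,0,x_n)$ non-zero. If this series has order $d\geq 0$, we call $g$ \emph{regular of order $d$}. Let $\CR'$ and $\CB'$ be the rings in the variables $x'=(x_1,\dots,x_{n-1})$.

\begin{lemma}\label{weier}
Let $g\in\CR$ be regular of order $d$, and let $\CA$ be $\CR$ or $\CB$. Then each element of $\CA$ is uniquely of the form $qg+\sum_{i<d}r_ix_n^i$ with $q\in\CA$ and $r_i\in\CA'$.
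\end{lemma}
\begin{proof}
We may assume that $g=g_0+g_1$ with $v(g_1)>0$. By the formal Weierstrass division theorem, $(q,r)\mapsto qg_0+\sum r_ix_n^i$ is a bijection $\CC[[x]]\oplus\CC[[x']]^d\to\CC[[x]]$. This map and its inverse are $x$-adically continuous, so each Taylor coefficient of the output is a finite $\CC$-linear combination of Taylor coefficients of the input. Hence it extends to a valuation preserving bijection $\CA\oplus(\CA')^d\to\CA$. The map $(q,r)\mapsto qg_1$ raises valuations by at least $v(g_1)$. So the sum of the two maps is bijective, its inverse being given by a geometric series.
\end{proof}

\begin{prop}\label{null}
\begin{enumerate}
\item $\CR$ is Noetherian, and its maximal ideals are the kernels $\fm_b=(x_1-b_1,\dots,x_n-b_n)$ of the evaluations at the points $b\in\Lambda_+^n$.
\item The localization $\CR_b$ at $\fm_b$ is regular, with parameters $x_i-b_i$.
\item $\CB$ is flat over $\CR$.
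\end{enumerate}
\end{prop}
\begin{proof}
For $c\in\Lambda$, the element $x_n-c$ is regular of order $0$ if $v(c)\le0$, and of order $1$ if $v(c)>0$. By Lemma \ref{weier}, it is a unit in the first case, and a non-zero divisor with quotient $\CR'$ in the second. So for $b\in\Lambda_+^n$, the $x_i-b_i$ form a regular sequence with quotient $\Lambda$. Thus (2) follows from (1).

We prove (1) and (3) by induction on $n$. For $n=0$, we have $\CR=\CB=\Lambda$. Let $n\ge1$ and let $J$ be a non-zero ideal. After a linear change of variables, $J$ contains a regular element $g$, and $\CR/g\CR$ is a finite $\CR'$-module. So $\CR/g\CR$ is Noetherian and $J$ is finitely generated.

Maximal ideals are non-zero, since $x_n$ is not a unit. If $J$ is maximal, the field $\CR/J$ is finite over $\CR'/(J\cap\CR')$. The latter is therefore a field, and equals $\Lambda$ by induction. As $\Lambda$ is algebraically closed, $\CR/J=\Lambda$. Let $b_i$ be the image of $x_i$. Then $x_i-b_i\in J$ is not a unit, so $v(b_i)>0$ and $J=\fm_b$.

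Finally, Lemma \ref{weier} shows that $g$ is a non-zero divisor in $\CR$ and in $\CB$, and that $\CB/g\CB=(\CR/g\CR)\otimes_{\CR'}\CB'$. This is flat over $\CR/g\CR$ by induction. Hence
$$\Tor_1^\CR(\CR/J,\CB)=\Tor_1^{\CR/g\CR}(\CR/J,\CB/g\CB)=0$$
for every non-zero ideal $J$, which proves (3).
\end{proof}

\section{Unobstructedness and Chevalley-Eilenberg cohomology}
In this section, $V$ is any filtered $\LI$-algebra as in section 2.

\begin{theorem}\label{vanish}
Let $M$ be a module such that $(\HH M,\eta^b)$ is acyclic for every bounding cochain $b$. Then $H^{CE}(V,M)$ and the dual cohomology vanish.
\end{theorem}
\begin{proof}
Consider the differential graded algebra $\CE=\CO_\CR\otimes\End(M^*)$, with
$$\delta h=[D,h]=Qh+[\Theta,h].$$
It suffices to solve $\delta h=1$. Indeed, such an $h$ is a contracting homotopy of $\CO\otimes M^*$, and Lemma \ref{dual} then applies.

Let $\CN\subset\CE$ be the ideal generated by the $\xi_j$. It is nilpotent, and $\CE/\CN=\CR\otimes\End(M^*)$. Put
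$$P=\delta(\CE^{odd})+\CN,\qquad J=\{g\in\CR\mid g\cdot1\in P\}.$$
For $g\in\CR$, the element $Qg$ is odd, so it lies in the ideal generated by the $\xi_j$. The identity $g\,\delta h=\delta(gh)-(Qg)h$ therefore shows that $P$ is an $\CR$-module. So $J$ is an ideal. It contains $I$, because $\delta(\xi_j\cdot 1)\equiv f_j\cdot 1$ modulo $\CN$.

We claim that $J=\CR$. If not, then $J\subset\fm_b$ for some $b\in\Lambda_+^n$ by Proposition \ref{null}, and $b$ is a bounding cochain. By hypothesis there is an odd $h_b\in\Lambda\otimes\End(M^*)$ with $[\Theta(b,0),h_b]=1$. Let $u\in\CR\otimes\End(M^*)$ be the value of $\delta h_b$ at $\xi=0$, so that $u(b)=1$. For $k\ge1$, we have
$$u^k\equiv(\delta h_b)^k=\delta\big(h_b(\delta h_b)^{k-1}\big)\pmod\CN,$$
and so $u^k\in P$. By the Cayley-Hamilton theorem, $\det(u)\cdot1$ is an $\CR$-linear combination of positive powers of $u$. Thus $\det u\in J\subset\fm_b$. This contradicts $u(b)=1$ and proves the claim.

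Hence there is an odd $h$ with $\delta h=1+\nu$ and $\nu\in\CN$. The element $1+\nu$ is closed and invertible, so its inverse is closed. Therefore $\delta\big(h(1+\nu)^{-1}\big)=1$.
\end{proof}

\begin{corollary}\label{iff}
$HC^{CE}_+(V)=0$ if and only if $V$ has no bounding cochain. In that case $H^{CE}(V,M)=0$ for every module $M$, and $HC^{CE}(V)$ is one dimensional, spanned by $l_0$.
\end{corollary}
\begin{proof}
If $b$ is a bounding cochain, $e^b$ is a cycle whose component of length zero is $1$. That component vanishes for every boundary, so $HC^{CE}_+(V)\ne0$. If there is no bounding cochain, the hypothesis of Theorem \ref{vanish} is empty. The last assertion follows from the exact sequence $0\to\HH E_{\ge1}\to\HH E\to\Lambda\to0$ and from $\HH d(1)=l_0$.
\end{proof}

\begin{example}\label{ex:alg}
Any $f_1,\dots,f_r\in\CR$ of positive valuation define a filtered $\LI$-algebra by $Q=\sum f_j\,\partial/\partial\xi_j$.

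Take $f_1=T(x-T)$ and $f_2=Tx^2$. The curvature $l_0$ has no term at the lowest energy $T^1$, so the primary obstruction is zero. But there is no bounding cochain, and indeed $Q\big(\xi_2-(x+T)\xi_1\big)=T^3$.

Next take $r=1$ and $f_1=T(x^2+T)$. This algebra is defined over $\RR$ and has no real bounding cochain. It has the complex ones $\pm\sqrt{-1}\,T^{1/2}$, so $HC^{CE}_+\ne0$.
\end{example}

\begin{remark}
If $V$ comes from a unital $\AI$-algebra, then $l_k(\one,\dots)=0$ for all $k\ge1$, so $V/\CC\one$ is again a filtered $\LI$-algebra. Its bounding cochains are the weak bounding cochains of $V$. Hence $HC^{CE}_+(V/\CC\one)\ne0$ exactly when $V$ is weakly unobstructed.
\end{remark}

\section{De Rham cohomology of the space of bounding cochains}
Let $S=\CR/I$. We say that $Z$ is \emph{smooth} if, for each $b\in Z$, the ideal $I\CR_b$ is generated by elements whose differentials at $b$ are linearly independent. Define
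$$\Omega=\big(\CR\otimes\textstyle\bigwedge[dx_1,\dots,dx_n]\big)/(f_j,df_j)_{1\le j\le r},\qquad\Omega(Z)=\CB\otimes_\CR\Omega .$$
Thus $\Omega(Z)$ is the algebra of differential forms with bounded coefficients, modulo the ideal generated by the $f_j$ and $df_j$. Both algebras carry the exterior derivative $d$. We write $H_{dR}(Z)$ for the cohomology of $\Omega(Z)$, graded modulo two. It is zero if $Z$ is empty, since then $I=\CR$.

\begin{theorem}\label{derham}
Suppose that $(\HH V,l_1^b)$ is acyclic for every $b\in Z$. Then $Z$ is smooth, and there is a quasi-isomorphism of differential graded algebras $\phi:(\CO,Q)\to(\Omega(Z),d)$.
\end{theorem}

We first contract the linearization of $Q$ along $Z$, and then construct $\phi$ degree by degree, in the manner of Fedosov \cite{Fe}. Let $\Gamma$ be the matrix over $S$ with entries $\Gamma_{ca}=(\partial_cQ^a)|_{\xi=0}$. It is odd, in the sense that $\Gamma_{ca}=0$ when $z_a$ and $z_c$ have the same parity. For $b\in Z$, $\Gamma(b)$ is the matrix of $l_1^b$, up to the signs in the definition of the dual.

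\begin{lemma}\label{contract}
We have $\Gamma^2=0$, and $\Gamma H+H\Gamma=1$ for some odd matrix $H$ over $S$.
\end{lemma}
\begin{proof}
Differentiate the identity $\sum_cQ^c\partial_cQ^a=0$, and reduce modulo $I$ and the $\xi_j$. All $Q^c$ reduce to zero, which leaves $\Gamma^2=0$.

The $g\in S$ such that $g\cdot1=\Gamma H+H\Gamma$ for some odd $H$ form an ideal. For $b\in Z$, choose a constant odd matrix $H_b$ which contracts $\Gamma(b)$. Then $u=\Gamma H_b+H_b\Gamma$ commutes with $\Gamma$, and so does its adjugate, which is a polynomial in $u$. So the ideal contains $\det u$, whose value at $b$ is $1$. By Proposition \ref{null}, it is the unit ideal.
\end{proof}

\begin{lemma}\label{chainmap}
There is a homomorphism of differential graded algebras $\phi:\CO\to\Omega(Z)$ which is the Taylor substitution of even elements $\phi(x_i)\in x_i+\Omega^{\ge2}$ and odd elements $\phi(\xi_j)\in\Omega^{\ge1}$.
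\end{lemma}
\begin{proof}
Forms of positive degree are nilpotent. So any choice of such elements defines algebra homomorphisms $\CO_\CR\to\Omega$ and $\CO\to\Omega(Z)$ by a finite Taylor expansion. Put $\Psi=d\phi-\phi Q$. The chain rule and the identities $d^2=Q^2=0$ give
\begin{equation}\label{defect}
\Psi(g)=\sum_c\Psi(z_c)\,\phi(\partial_cg),\qquad d\Psi(z_a)=-\Psi(Q^a).
\end{equation}
By the first formula, it suffices to arrange that all $\Psi(z_a)\in\Omega$ vanish.

Start with $\phi(x_i)=x_i$ and $\phi(\xi_j)=0$. Then $\Psi(x_i)=dx_i$ and $\Psi(\xi_j)=0$. Suppose inductively that all $\Psi(z_a)$ lie in $\Omega^{\ge p}$ for some $p\ge1$. Let $\rho$ be the row vector of their components of degree $p$. By \eqref{defect}, $\Psi(Q^a)$ lies in $\Omega^{\ge p+1}$ and has $(\rho\Gamma)_a$ as its component of degree $p$. Hence $\rho\Gamma=0$, and $\omega=\rho H$ satisfies $\omega\Gamma=\rho$.

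Now $\rho_a=0$ unless $z_a$ has the parity of $p+1$, so $\omega_c=0$ unless $z_c$ has the parity of $p$. We may therefore add $\omega_c$ to $\phi(z_c)$ for each $c$. Modulo $\Omega^{\ge p+1}$, this does not change $d\phi(z_a)$, and it changes $\phi(Q^a)$ by $(\omega\Gamma)_a=\rho_a$. So the new $\Psi(z_a)$ lie in $\Omega^{\ge p+1}$. The process ends because $\Omega^{n+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{derham}]
Grade $\CO$ by the degree in $\xi$, and $\Omega(Z)$ by the degree of forms. Decomposing by the change in degree, we have
$$Q=Q_{-1}+Q_1+Q_3+\cdots,\qquad\phi=\phi_0+\phi_2+\cdots.$$
Here $Q_{-1}=\sum f_j\,\partial/\partial\xi_j$ is the Koszul differential. The map $\phi_0$ is a homomorphism of $\CB$-algebras, obtained by extension of scalars from a homomorphism of $\CR$-algebras $\CO_\CR\to\Omega$. Write $Q_1x_i=\zeta_i=\sum_ja_{ij}\xi_j$ with $a_{ij}\in\CR$. The lowest terms of $Q^2=0$ and of $\phi Q=d\phi$ give
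\begin{equation}\label{low}
Q_{-1}\zeta_i=\sum_ja_{ij}f_j=0,\qquad\phi_0Q_{-1}=0,\qquad\phi_0(\zeta_i)=dx_i.
\end{equation}

We claim that $\phi_0:(\CO_\CR,Q_{-1})\to(\Omega,0)$ is a quasi-isomorphism. This can be checked after localizing at each $\fm_b$. If $b\notin Z$, some $f_j$ is invertible and both sides are acyclic.

Let $b\in Z$. The two blocks of $\Gamma$ are $a=(a_{ij})$ and $F=(\partial f_j/\partial x_i)$. Let $k$ be the rank of $F(b)$. As $\Gamma(b)$ is acyclic, we have $n=r$, the matrix $a(b)$ has rank $n-k$, and $\ker F(b)=\im a(b)$. Choose a set $A$ of rows and a set $A'$ of columns which give an invertible minor of $a(b)$ of size $n-k$.

By \eqref{low}, the $k$ elements $f_j$ with $j\notin A'$ generate $I\CR_b$. Their differentials at $b$ therefore span the same space as those of all the $f_j$, and so they are linearly independent. Hence $Z$ is smooth, and by Proposition \ref{null}(2) these $k$ elements form a regular sequence in $\CR_b$.

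Over $\CR_b$, the $\zeta_i$ with $i\in A$ and the $\xi_j$ with $j\notin A'$ form a basis of the span of the $\xi_j$. In this basis, $Q_{-1}$ kills the $\zeta_i$ and sends the $\xi_j$ to the regular sequence. So the Koszul homology is $S_b\otimes\bigwedge[\zeta_i]_{i\in A}$. On the other hand, $\Omega_b$ is the exterior algebra of $\Omega^1_b$, which is a free $S_b$-module of rank $n-k$. The $dx_i$ with $i\in A$ are linearly independent on $\im a(b)=\ker F(b)$, so they form a basis of $\Omega_b^1$. Since $\phi_0(\zeta_i)=dx_i$, the claim follows.

By Proposition \ref{null}(3), $\phi_0:(\CO,Q_{-1})\to(\Omega(Z),0)$ is a quasi-isomorphism too. Now consider the cone $\CO\oplus\Omega(Z)$ of $\phi$, with differential $\partial(g,\omega)=(Qg,\phi g-d\omega)$. Give weight $p$ to the elements of degree $p$ in $\xi$, and weight $p-1$ to the $p$-forms. Only finitely many weights occur. We have $\partial=\partial_{-1}+\partial_1+\cdots$, where $\partial_{-1}$ is the differential of the cone of $\phi_0$, which is acyclic. The component of lowest weight of a $\partial$-cycle $y$ is a $\partial_{-1}$-cycle, hence equal to $\partial_{-1}y'$ for a homogeneous $y'$. Then $y-\partial y'$ has higher lowest weight. Repeating this, we find that $y$ is a boundary. So $\phi$ is a quasi-isomorphism.
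\end{proof}

\section{Non-trivial elements in cyclic homology}
In this section, $V$ is a filtered $\AI$-algebra with unit $\one$. We assume that there is a graded splitting $V=\CC\one\oplus V_+$ such that
\begin{equation}\label{aug}
\OL m_1=0,\qquad\OL m_k(V_+,\dots,V_+)\subset V_+\quad\text{for all }k.
\end{equation}
Let $\fc$ be the space of sequences $(c_j)_{j\ge0}$ in $\Lambda$ with $v(c_j)\to\infty$. Let $\fc_0\subset\fc$ be the subspace on which $v(c_j)-j\lambda_0$ is bounded below.

\begin{theorem}\label{cyc}
There is a $\Lambda$-linear surjection $HC(V)\to\fc/\fc_0$. In particular, $HC(V)$ is infinite dimensional.
\end{theorem}

\subsection{Cycles}
Write $[w_1\cdots w_k]$ for the sum of the $k$ signed rotations of $w_1\otimes\cdots\otimes w_k$. The differential of such a cyclic word is the signed sum of the cyclic words obtained by applying an operation to cyclically consecutive letters, or by inserting $m_0$ in a gap \cite[\S5.1]{Cho}.

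\begin{lemma}\label{cycles}
For each $k\ge0$, there is an odd cycle $\alpha_k\in\HH B^{cyc}_{\ge1}$ with $\alpha_k\equiv[\one^{2k+1}]$ modulo $T^{\lambda_0}$.
\end{lemma}
\begin{proof}
Let $U_p$ be the complex vector space spanned by the cyclic words with exactly $p$ letters in $V_+$, all other letters equal to $\one$, and at least one letter $\one$. Let $U=\bigoplus_{p\geq 0} U_p$. Since $\one$ is odd, $[\one^{2k}]=0$. So $U_0$ is spanned by the $[\one^{2k+1}]$, and is purely odd.

Let $d_u$ be the part of $\HH d$ in which $\one$ is an input of an operation, which must be $m_2$. It vanishes on $U_0$ by parity. For $p\ge1$, consider a string of $q\ge1$ units between cyclically consecutive letters $w,w'\in V_+$. By \eqref{unit}, it contributes $q+1$ terms to $d_u$, all equal up to alternating signs. Their sum replaces $w\,\one^q\,w'$ by $-(-1)^{|w|}w\,\one^{q-1}w'$ if $q$ is even, and is zero if $q$ is odd. So $d_u$ never removes the last unit of a string. The other terms of $\HH d$ remove no units. Hence $\HH U$ is a subcomplex.

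Let $Y=\bigoplus_{q\ge0}\CC\one^q$, with the differential $\one^q\mapsto-\one^{q-1}$ for even $q\ge2$, and $\one^q\mapsto0$ otherwise. As a complex, $Y=\CC\oplus Y_+$, where $Y_+=\bigoplus_{q\geq 1}\CC\one^q$ is acyclic. For $p\ge1$, the complex $(U_p,d_u)$ is the space of $\ZZ/p$-coinvariants of the sum of those summands of $(V_+\otimes Y)^{\otimes p}$ which have a factor $Y_+$. So it is acyclic.

Write $\HH d=\sum_{\lambda\in G}T^\lambda d_\lambda$. By \eqref{aug}, $d_0-d_u$ kills $U_0$ and maps $U_p$ into $U_1\oplus\dots\oplus U_{p-1}$. Filtering by $p$, we see that $\bigoplus_{p\ge1}U_p$ is acyclic for $d_0$. Thus $(U,d_0)$ has no even homology.

Now put $\alpha_{k,0}=[\one^{2k+1}]$, and solve
$$d_0\alpha_{k,\lambda}=-\sum_{\mu+\mu'=\lambda,\ \mu>0}d_\mu\alpha_{k,\mu'}$$
for odd $\alpha_{k,\lambda}\in U$, by induction on $\lambda\in G$. This is possible because the right side is an even $d_0$-cycle, by $\HH d^2=0$ and the earlier equations. Take $\alpha_k=\sum_\lambda T^\lambda\alpha_{k,\lambda}$.
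\end{proof}

The class constructed in \cite[\S8]{Cho} is an explicit choice of $\alpha_0$. The acyclicity argument is the usual one for reduced cyclic homology \cite[\S2.2]{Lo}.

\subsection{Chern-Simons cochains}
The dual $\HH B^*$ is a differential graded algebra, with
$$(\phi\psi)(y)=\sum(-1)^{|\psi||y'|}\phi(y')\psi(y''),\qquad Q\phi=-(-1)^{|\phi|}\phi\circ\HH d.$$
The sum is over all ways of cutting the word $y$ in two, empty words included. Let $\tr\phi$ be the restriction of $\phi$ to $\HH B^{cyc}_{\ge1}$. Then $\tr$ commutes with $Q$ and vanishes on graded commutators.

Let $\theta\in\HH B^*$ be the odd functional which takes the value $1$ on $\one$, and vanishes on $V_+$ and on words of length other than one. We regard it as a connection, with curvature
$$W=Q\theta+\theta^2.$$
We have $(Q\theta)(w_1\otimes\dots\otimes w_k)=\theta(m_k(w_1,\dots,w_k))$ and $\theta^2(\one\otimes\one)=-1$. By the unit axioms, $W$ vanishes on every word which contains $\one$. On words in $V_+$, it is $\theta\circ m_k$. So \eqref{aug} gives the basic estimate
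\begin{equation}\label{small}
v(W)\ge\lambda_0.
\end{equation}
Put $W_s=sQ\theta+s^2\theta^2=sW+(s^2-s)\theta^2$, and define the odd cochains
$$cs_j=(j+1)\int_0^1\tr(\theta W_s^j)\,ds\qquad(j\ge0).$$

\begin{lemma}\label{cs}
For $y\in\HH B^{cyc}_{\ge1}$, the following hold.
\begin{enumerate}
\item $v(cs_j(\HH dy))\ge v(y)+(j+1)\lambda_0$.
\item $v(cs_j(y))\ge v(y)$, and $v(cs_j(y))\to\infty$ as $j\to\infty$.
\item $cs_j(\alpha_k)\equiv\kappa_j\delta_{jk}$ modulo $T^{\lambda_0}$, where $\kappa_j$ is a non-zero rational number.
\end{enumerate}
\end{lemma}
\begin{proof}
The derivation $\nabla_s=Q+[s\theta,\,\cdot\,]$ satisfies $\nabla_sW_s=0$ and $\nabla_s\theta=dW_s/ds$. Therefore
$$\frac d{ds}\tr W_s^{j+1}=(j+1)\tr\nabla_s(\theta W_s^j)=(j+1)\,Q\tr(\theta W_s^j).$$
Integration gives the transgression formula $cs_j\circ\HH d=\tr W^{j+1}$, and (1) follows from \eqref{small}.

The cochain $cs_j$ is a rational combination of traces of products of $2i+1$ factors $\theta$ and $j-i$ factors $W$, with $0\le i\le j$. This gives $v(cs_j)\ge0$. Such a product vanishes on words of length $\ell<2i+1$. So on words of length $\ell$, $cs_j$ raises valuation by at least $(j-\ell/2)\lambda_0$. Since $y$ is a limit of finite sums of words, (2) follows.

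Modulo $T^{\lambda_0}$, only the term with $i=j$ remains. It is $\tr\theta^{2j+1}$ multiplied by $(j+1)\int_0^1(s^2-s)^j\,ds\ne0$. Its value on $[\one^{2k+1}]$ is a non-zero multiple of $\delta_{jk}$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyc}]
By Lemma \ref{cs}, $y\mapsto(cs_j(y))_j$ maps $\HH B^{cyc}_{\ge1}$ to $\fc$, and maps boundaries to $\fc_0$. So it induces a map $HC(V)\to\fc/\fc_0$.

For $(c_k)\in\fc$, the sum $\sum c_k\alpha_k$ converges to a cycle. By Lemma \ref{cs}(3), the endomorphism
$$(c_k)_k\longmapsto\Big(cs_j\big(\textstyle\sum_kc_k\alpha_k\big)\Big)_j$$
of $\fc$ is the diagonal isometry $(\kappa_j)$ plus an operator which raises valuations by at least $\lambda_0$. Hence it is bijective, and the induced map is surjective.

Finally, the sequences $(T^{sj})_j$ with $0<s<\lambda_0$ are linearly independent modulo $\fc_0$. Indeed, for large $j$, the $j$-th term of a non-trivial linear combination has valuation $sj+\mathrm{const}$, where $s$ is the least parameter which occurs.
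\end{proof}

\begin{remark}\label{hausdorff}
If $W=0$, all the $cs_j$ are cocycles. Then $HC(V)$ surjects onto $\fc$ itself, and the $\alpha_k$ are linearly independent in $HC(V)$. In general, $\fc_0$ is dense in $\fc$ and the completion is essential. We do not claim that the quotient of the cycles by the \emph{closure} of the boundaries is always non-zero.
\end{remark}

\section{Lagrangian Floer theory}
Let $V=H^*(L;\CC)[1]$, so that $V^{ev}=H^{odd}(L;\CC)$. We use the following refinement of \cite[Theorem A]{FOOO}.

\begin{theorem}[Fukaya {\cite[Theorem 1.1]{Fu}}]\label{fukaya}
The cohomology of $L$ carries a gapped filtered $\AI$-structure, well defined up to isomorphism, with unit $\one=1\in H^0(L)$. It is cyclic for the signed Poincar\'e pairing $\langle w,w'\rangle=(-1)^{\deg w\deg w'+\deg w}\int_Lw\wedge w'$. That is,
$$\langle m_k(w_1,\dots,w_k),w_0\rangle=(-1)^{|w_0|(|w_1|+\dots+|w_k|)}\langle m_k(w_0,\dots,w_{k-1}),w_k\rangle.$$
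\end{theorem}

This is a canonical model, so $\OL m_1=0$. The contribution of a disc class $\beta$ to $m_k$ has degree $2-k-\mu(\beta)$, where $\mu$ is the Maslov index, and $\OL m_k$ has degree $2-k$. The invariants of the introduction are those of section 2 for this algebra, with $H^{CE}(L,L)$ given by the adjoint module. By \cite[\S6]{Cho}, they depend only on its homotopy class.

For a bounding cochain $b$, the deformed operations $m_k^b$ are again unital and cyclic. We have $m_1^b=l_1^b$, and its cohomology is $HF(L,b)$. If $L$ is displaceable, all these groups vanish by the Hamiltonian invariance of Floer cohomology \cite{FOOO}.

\begin{lemma}\label{trace}
If $HF(L,b)\ne0$ for some bounding cochain $b$, then $H^{CE}(L,L)\ne0$ and $HC^{CE}(L)\ne0$.
\end{lemma}
\begin{proof}
Put $t(w)=\langle w,\one\rangle$. We first show that $t\circ l_k=0$ for $k\ge1$. For $k\ne2$, cyclicity and the unit axiom give $t\circ m_k=0$. For $k=2$, they give $t(m_2(w_1,w_2))=(-1)^{|w_1|+|w_2|}\langle w_1,w_2\rangle$. The symmetrization of this is zero, because $\langle w_1,w_2\rangle=-(-1)^{|w_1||w_2|}\langle w_2,w_1\rangle$.

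By cyclicity, $m_1^b$ is self-adjoint up to sign for the non-degenerate pairing. So the annihilator of its cycles is the space of its boundaries. If $\one$ were a boundary, every cycle $w=m_2^b(\one,w)$ would be one. Hence there is an $m_1^b$-cycle $w$ with $t(w)\ne0$.

Extend $t$ to $\HH E_{\ge1}$ by zero on words of length at least two. It vanishes on boundaries, and takes the value $t(w)$ on $we^b$, which is a cycle by \eqref{twist}. So $HC^{CE}(L)\ne0$. Similarly, extend $t$ from $V\otimes S^0V$ to $V\otimes\HH E$ by zero. It vanishes on boundaries, since the component of $d^{CE}(w_0\otimes w_1\cdots w_k)$ in $V\otimes S^0V$ is $l_{k+1}(w_0,\dots,w_k)$. It takes the value $t(w)$ on the cycle $w\otimes e^b$. So $H^{CE}(L,L)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (1) is Corollary \ref{iff}. Part (2) follows from Theorem \ref{vanish} for the adjoint module, together with Lemma \ref{trace}. The statements about cohomology follow from Lemma \ref{dual}.
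\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $V_+=H^{>0}(L;\CC)[1]$. On $k$ classes of positive degree, $\OL m_k$ takes values in degrees at least $k+(2-k)=2$. So \eqref{aug} holds, and Theorem \ref{cyc} applies.
\end{proof}

If $L$ bounds no disc of positive Maslov index, the same count of degrees applies to all of $m_k$ and gives $W=0$. So under Cho's hypothesis, his class $\alpha_0$ is the first of infinitely many linearly independent classes $\alpha_k$, by Remark \ref{hausdorff}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
The first assertion is Theorem \ref{derham}, and the last is Corollary \ref{iff}. By Lemma \ref{trace}, $HC^{CE}(L)$ can vanish only if all $HF(L,b)$ do, so assume that they do. The dual of $\HH E_{\ge1}$ is $\CO/\Lambda$. By Lemma \ref{dual}, $HC^{CE}(L)=0$ if and only if the unit map $\Lambda\to H(\CO,Q)\cong H_{dR}(Z)$ is an isomorphism. A non-zero algebra has a non-zero unit, so this holds exactly when $H_{dR}(Z)$ is one dimensional.
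\end{proof}

\begin{example}\label{ex:torus}
Let $L\subset\CC^2$ be the product of two circles, each bounding area $a$. It is displaceable. The classification of holomorphic discs \cite{CO} and the divisor axiom \cite{Fu} give, for $b=(x_1,x_2)\in H^1(L;\Lambda_+)$,
$$\sum_km_k(b,\dots,b)=T^a(\epsilon_1e^{x_1}+\epsilon_2e^{x_2})\,\one .$$
The signs $\epsilon_i=\pm1$ depend on the spin structure, and all four choices occur \cite{Cho0}.

If $\epsilon_1=\epsilon_2$, then $I=\CR$. So $L$ is obstructed and $HC^{CE}(L)\cong\Lambda$. If $\epsilon_1=-\epsilon_2$, then $I=(x_1-x_2)$, and $\Omega(Z)$ is the de Rham complex of bounded power series in one variable. Integration preserves boundedness, since $v(1/k)=0$. So $H_{dR}(Z)=\Lambda$ and $HC^{CE}(L)=0$. In both cases, $H^{CE}(L,L)=0$ and $HC(L)$ is infinite dimensional.
\end{example}

\end{document}
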